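\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\newtheorem{corollaryABC}[theoremABC]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\fM}{\mathfrak M}
\newcommand{\TT}{\mathbb T}
\newcommand{\Mb}{\overline M}
\newcommand{\Ms}{\overline{\mathcal M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Ext}{Ext}

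\begin{document}
\title[Torelli theorems and rigidity for Kontsevich spaces]{Torelli theorems and rigidity for Kontsevich spaces of rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a genus $0$ Kontsevich space of a flag variety determines its target. First, outside a small range of degrees and markings, we prove that the moduli stack is rigid and has the same vector fields as the target. Second, for curve classes interior to the Mori cone and again outside a small range, we prove that every isomorphism between two such spaces comes from an isomorphism of the targets and a permutation of the markings. This determines their automorphism groups in all Lie types. For a general Fano hypersurface of index at least $5$, we also prove that every deformation of its Kontsevich stack, in any degree, comes from a deformation of the hypersurface.
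\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The Kontsevich space $\Mb_{0,n}(X,\beta)$ depends functorially on $X$, so isomorphisms and deformations of the target induce isomorphisms and deformations of the moduli space. A basic question is whether there are any others. For moduli of vector bundles on a curve, the corresponding question goes back to the work of Narasimhan and Ramanan \cite{NR75}. When $X$ is a point the answer is also known. Bruno and Mella \cite{BM13} proved that $\Aut(\Mb_{0,n})=S_n$ for $n\ge5$, and Hacking \cite{Ha08} proved that the stacks of stable curves are rigid, as predicted by Kapranov; see also Fantechi and Massarenti \cite{FaM17}.

For nonconstant maps, the question has been studied in special families. Massarenti \cite{Ma17} computed $\Aut(\Mb_{0,n}(\PP^1,1))$, and the identity component of $\Aut(\Mb_{0,n}(\PP^r,r))$ for $r\ge3$ and $n\ge r+2$. Corniani and Massarenti \cite{CM22} treated conics in $\LG(2,4)$. Recently, Fang, Massarenti and Wu \cite{FMW26} determined the automorphisms of $\Mb_{0,n}(\LG(r,2r),2)$ for $n\le1$, and proved the rigidity of certain evaluation fibers, the Kausz--type compactifications. They also drew attention to the lack of a uniform approach to invariants of pointed Kontsevich spaces, automorphism groups among them. These works rely on explicit cones of divisors or fibrations and, for rigidity, on the positivity of the anticanonical class. That positivity fails in general (Remark~\ref{notnef}).

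In this paper, we answer the question uniformly for flag varieties of every type, and we answer its infinitesimal part for general Fano hypersurfaces of index at least $5$.

We now state the results. A \emph{flag variety} is a complex projective variety $X=G/P$ with $G$ semisimple. An effective curve class is a nonnegative combination $\beta=\sum\beta_\alpha[\ell_\alpha]$ of the Schubert lines. We set $|\beta|:=\sum\beta_\alpha$, and call $\beta$ \emph{positive} if every $\beta_\alpha>0$. In Picard rank one, $|\beta|$ is the degree and every $\beta\neq0$ is positive. Let $\Aut(X,\beta)\subset\Aut(X)$ be the stabilizer of $\beta$. Our first result combines Theorems~\ref{torelli} and~\ref{small}.

\begin{theoremABC}\label{A}
Let $X,X'$ be flag varieties with positive classes $\beta,\beta'$.
\begin{enumerate}
\item Suppose that $n+|\beta|\ge5$ and $n'+|\beta'|\ge5$. Then every isomorphism
\[\Mb_{0,n}(X,\beta)\longrightarrow\Mb_{0,n'}(X',\beta')\]
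is induced by a unique isomorphism $X\to X'$ taking $\beta$ to $\beta'$ and a unique bijection of the markings. In particular,
\[\Aut\bigl(\Mb_{0,n}(X,\beta)\bigr)\cong\Aut(X,\beta)\times S_n.\]
\item Suppose that $X$ has Picard rank one, $d\ge1$ and $n+d\ge3$. Then
\[\Aut\bigl(\Mb_{0,n}(X,d)\bigr)\cong\Aut(X)\times S_n,\]
with exactly two exceptions: $\Mb_{0,2}(\PP^1,1)\cong\PP^1\times\PP^1$ and $\Mb_{0,1}(\PP^1,2)\cong\PP^2\times\PP^1$.
\end{enumerate}
\end{theoremABC}

For instance, $\Aut(\Mb_{0,n}(\PP^r,d))\cong\PGL_{r+1}\times S_n$ whenever $r\ge2$, $d\ge1$ and $n+d\ge3$. The case $X=\LG(r,2r)$, $(n,d)=(1,2)$ is the one in \cite[Theorem C]{FMW26}. The proof of Theorem~\ref{A} starts from the following result on the stack $\Ms_{0,n}(X,\beta)$.

\begin{theoremABC}\label{B}
Let $X$ be a flag variety and $\beta\ne0$ an effective class. If $(n,|\beta|)\notin\{(0,1),(0,2),(2,1)\}$, then $\cM=\Ms_{0,n}(X,\beta)$ satisfies
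\[H^0(\cM,T_\cM)=H^0(X,T_X),\qquad H^i(\cM,T_\cM)=0\quad\text{for all }i>0.\]
In particular, $\cM$ is rigid. In Picard rank one, the same holds for the three excluded pairs unless $X$ is $\PP^1$, the quadric $Q^3$, or the adjoint variety of $G_2$.

If $n+|\beta|\ge5$ and $-K_X\cdot\ell_\alpha\ge3$ for all $\alpha$, then the coarse space $\Mb_{0,n}(X,\beta)$ is rigid as well.
\end{theoremABC}

Some exceptions are necessary, since $\Mb_{0,2}(Q^3,1)$ is not rigid (Example~\ref{nonrigid}).

The method also applies to targets that have moduli, whose Kontsevich stacks may be singular. Let $X\subset\PP^r$ be a smooth complete intersection of multidegree $(a_1,\dots,a_s)$ and index $\iota:=r+1-\sum a_i$. Following \cite{RY19}, we call $X$ \emph{$e$--level} if, for $1\le d\le e$, every fiber of $\ev\colon\Ms_{0,1}(X,d)\to X$ has the expected dimension $d\iota-2$. We write $\TT_\cM$ for the tangent complex of a stack $\cM$, so that $H^1(\cM,\TT_\cM)$ classifies its first order deformations.

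\begin{theoremABC}\label{C}
Let $X$ be an $e$--level complete intersection of index $\iota$, and let $\cM=\Ms_{0,n}(X,e)$ with $e\ge1$ and $n\ge0$. Then
\[H^i(X,T_X)\cong H^i(\cM,\TT_\cM)\qquad\text{for }0\le i\le\iota-4.\]
If $\iota\ge5$, the natural morphism from the deformation functor of $X$ to that of $\cM$ is smooth and bijective on tangent spaces.
\end{theoremABC}

Riedl and Yang \cite[Theorem 3.3]{RY19} proved that a general hypersurface of degree at most $r-2$ in $\PP^r$ is $e$--level for all $e$. This gives the following analogue of the Narasimhan--Ramanan deformation theorem. For varieties of lines, a result of this kind is due to Borcea \cite{Bor90}.

\begin{corollaryABC}\label{D}
Let $X\subset\PP^r$ be a general hypersurface of degree at most $r-4$. For all $e\ge1$ and $n\ge0$, the stack $\Ms_{0,n}(X,e)$ has unobstructed deformations, and each of its infinitesimal deformations is induced by a deformation of $X$.
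\end{corollaryABC}

As in \cite{Ha08}, the deformation problem reduces to the cohomology of inverse cotangent line bundles, which we compute on the fibers of the evaluation morphism. Theorem~\ref{B} then forces an isomorphism of Kontsevich spaces to be $G$--equivariant. It therefore preserves the torus fixed component $\Mb_{0,n+|\beta|}/\prod S_{\beta_\alpha}$ found by Kim and Pandharipande \cite{KP01}, where the theorem of Bruno and Mella applies. Finally, we recover a stable map from the moduli of its intersections with the translates of the Schubert divisors. No knowledge of cones of divisors is needed.

\subsection*{Organization of the paper}
Section~\ref{S1} collects the results that we quote and two dimension counts. Section~\ref{S2} relates the tangent complex to evaluation fibers. Theorem~\ref{B} is proved in Section~\ref{S3}, Theorem~\ref{A} in Section~\ref{S4}, and Theorem~\ref{C} in Section~\ref{S5}.

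\subsection*{Notation and conventions}
The ground field is $\C$.
\begin{itemize}
\item $\cM=\Ms_{0,n}(X,\beta)$ is the stack, $M$ is its coarse space, and $\fM_{0,n}$ is the smooth Artin stack of prestable curves of genus $0$.
\item For a flag variety $X$ we take $G=\Aut^0(X)$, which is semisimple of adjoint type \cite{De77}. We fix a maximal torus and a Borel subgroup $T\subset B$. The stabilizer $P$ of the base point $x_0\in X$ contains the opposite Borel subgroup $B^-$.
\item $I$ is the set of simple roots $\alpha$ with $s_\alpha x_0\ne x_0$. For $\alpha\in I$, the Schubert divisor and line are $D_\alpha:=\overline{Bs_\alpha x_0}$ and $\ell_\alpha:=\overline{B^-s_\alpha x_0}$. The line $\ell_\alpha$ passes through $x_0$, meets $D_\alpha$ transversally at the single point $s_\alpha x_0$, and misses the other $D_\delta$. The divisor $D:=\sum D_\alpha$ is very ample.
\item $N:=n+|\beta|$ and $S_\beta:=\prod_{\alpha\in I}S_{\beta_\alpha}$.
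\end{itemize}

\section{Preliminaries}\label{S1}

For a flag variety $X$, the stack $\cM$ is a smooth proper Deligne--Mumford stack of dimension $\dim X-K_X\cdot\beta+n-3$, in which the maps with smooth domain are dense \cite{FP97}. The variety $M$ is projective, irreducible and rational \cite{KP01}. We also use the following results.
\begin{itemize}
\item[(R1)] For $N\ge5$, every automorphism of $\Mb_{0,N}$ is a permutation of the markings \cite{BM13}.
\item[(R2)] Let $\mathcal X$ be a smooth proper irreducible Deligne--Mumford stack with projective coarse space, and $L$ a nef and big line bundle. Then $H^i(\mathcal X,L^{-1})=0$ for $i<\dim\mathcal X$ \cite[Theorem A.1]{Ha08}.
\item[(R3)] If two smooth separated Deligne--Mumford stacks have trivial stabilizers outside codimension two, then every isomorphism of their coarse spaces lifts to the stacks \cite[Theorem 4.6]{FMN10}.
\end{itemize}

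\begin{lemma}\label{stacky}
Let $X$ be a flag variety, $\beta\ne0$ and $N\ge3$. The locus in $\cM$ of maps with nontrivial automorphisms has codimension at least $2$, unless $n=1$ and $\beta=2\gamma$ with $-K_X\cdot\gamma=2$. It has codimension at least $3$ if $N\ge5$ and $-K_X\cdot\ell_\alpha\ge3$ for all $\alpha$.
\end{lemma}

\begin{proof}
Put $c(\gamma):=-K_X\cdot\gamma\ge2|\gamma|$. Suppose that a nonconstant $m$--pointed map with smooth domain has an automorphism of prime order $k$. Then $m\le2$, its class is $k\gamma$, and it is determined up to finitely many choices by a $2$--pointed map of class $\gamma$. Such maps therefore have codimension at least
\begin{equation}\label{codim}
(k-1)c(\gamma)+m-2.
\end{equation}
In the interior of $\cM$ this number is at least $N-2$, with equality only if $k=2$ and $c(\gamma)=2|\gamma|$. For $N=3$, equality gives the stated exception.

Consider a stratum of maps with one node. By \eqref{codim} with $m\ge1$, automorphisms preserving both components occur in codimension at least $c(\gamma)-1$ in the stratum. Automorphisms exchanging them require $n=0$ and $\beta=2\gamma$, and occur in codimension $c(\gamma)-2\ge N-2$. This proves the first assertion.

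For the second, it remains to consider a general map with two nodes. By \eqref{codim}, a nontrivial automorphism must exchange the two end components, which then define the same $1$--pointed map. This is not the general case, because the maps of class $\gamma$ through a given point move in dimension $c(\gamma)-2>0$.
\end{proof}

\begin{lemma}\label{flat}
Let $X$ be a flag variety and $\gamma$ an effective class, or let $X$ be an $e$--level complete intersection and $\gamma$ a degree $d\le e$. Then $\Ms_{0,m}(X,\gamma)$ is a local complete intersection of the expected dimension, flat over $\fM_{0,m}$. For $m\ge1$, each evaluation morphism makes it flat over $\fM_{0,m}\times X$.
\end{lemma}

\begin{proof}
For flag varieties these morphisms are smooth, since $T_X$ is globally generated. In the second case, the maps $\PP^1\to X$ of degree $d'\le e$ with prescribed value at one point form a scheme of dimension at most $d'\iota$. Adding one component at a time, we see that the fibers over $\fM_{0,m}\times X$ have dimension at most $d\iota$, and those over $\fM_{0,m}$ at most $d\iota+\dim X$. The stack is the zero locus of a section of a bundle of rank $\sum(a_id+1)$ on the smooth stack $\Ms_{0,m}(\PP^r,d)$. By the dimension bound this section is regular. Hence the stack is Cohen--Macaulay, and flatness follows from the dimension of the fibers.
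\end{proof}

\section{The Tangent Complex and Evaluation Fibers}\label{S2}

In this section $X$ and $\beta\ne0$ are as in Lemma~\ref{flat}. For $x\in X$, let
\[F_{m,\gamma}:=\ev_0^{-1}(x)\subset\Ms_{0,1+m}(X,\gamma),\]
where the markings are $p_0,\dots,p_m$, and let $L$ be the cotangent line bundle at $p_0$. Here $\gamma\neq0$ or $m\ge2$.

Let $\pi\colon\mathcal C\to\cM$ be the universal curve, $\Sigma$ the sum of its marked sections, and $f\colon\mathcal C\to X$ the universal map. By Lemma~\ref{flat}, the standard obstruction theory \cite{BF97} of $\mu\colon\cM\to\fM_{0,n}$ is its cotangent complex. So there is a triangle
\begin{equation}\label{triangle}
R\pi_*f^*T_X\longrightarrow\TT_\cM\longrightarrow\mu^*\TT_{\fM_{0,n}}.
\end{equation}
Let $\kappa^i$ be the composition $H^i(X,T_X)\to H^i(\mathcal C,f^*T_X)\to H^i(\cM,\TT_\cM)$. By functoriality of the cotangent complex, $\kappa^0$ and $\kappa^1$ send, up to sign, an infinitesimal automorphism or deformation of $X$ to the one that it induces on $\cM$.

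\begin{proposition}\label{criterion}
Let $c\ge0$. Suppose that for every $x\in X$:
\begin{itemize}
\item[(a)] $H^0(F_{n,\beta},\OO)=\C$ and $H^i(F_{n,\beta},\OO)=0$ for $0<i\le c+1$;
\item[(b)] $H^i(F_{n,\beta},L^{-1})=0$ for $i\le c+1$;
\item[(c)] $H^i(F_{n_1,\beta_1}\times F_{n_2,\beta_2},L^{-1}\boxtimes L^{-1})=0$ for $i\le c$, whenever $n_1+n_2=n$ and $\beta_1+\beta_2=\beta$.
\end{itemize}
Then $\kappa^i$ is an isomorphism for $i\le c$.
\end{proposition}

\begin{proof}
We identify $\mathcal C$ with $\Ms_{0,1+n}(X,\beta)$, so that $f=\ev_0$ and $\omega_\pi(\Sigma)=L$. The morphism $f$ is flat and proper. By cohomology and base change and the Leray spectral sequence, (a) gives $H^i(X,T_X)\cong H^i(\mathcal C,f^*T_X)$, and (b) gives $H^i(\mathcal C,L^{-1})=0$, for $i\le c+1$.

The last term of \eqref{triangle} is $R\pi_*R\mathcal Hom(\Omega_\pi(\Sigma),\OO)[1]$. The inner complex has two cohomology sheaves. In degree $0$ it is $\omega_\pi(\Sigma)^{-1}$. In degree $1$ it is a line bundle $\mathcal N$ on the locus $\mathcal S\subset\mathcal C$ of nodes, namely the product of the tangent lines to the two branches. Indeed, this holds on the universal curve over $\fM_{0,n}$, and $\mu$ is flat. We get exact sequences
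\begin{equation}\label{nodes}
H^{i+1}(\mathcal C,L^{-1})\to H^i(\cM,\mu^*\TT_{\fM_{0,n}})\to H^i(\mathcal S,\mathcal N)\to H^{i+2}(\mathcal C,L^{-1}).
\end{equation}
Ordering the branches gives an \'etale double cover of $\mathcal S$. It is a disjoint union of stacks
\[\Ms_{0,1+n_1}(X,\beta_1)\times_X\Ms_{0,1+n_2}(X,\beta_2),\]
which are flat over $X$ and on which $\mathcal N$ becomes $L^{-1}\boxtimes L^{-1}$. Thus (c) gives $H^i(\mathcal S,\mathcal N)=0$ for $i\le c$. Now apply \eqref{nodes} and \eqref{triangle}.
\end{proof}

\begin{lemma}\label{forget}
If $m\ge1$ and $(m,\gamma)\ne(2,0)$, then
\[H^*(F_{m,\gamma},L^{-1})=0\quad\text{and}\quad H^*(F_{m,\gamma},\OO)=H^*(F_{m-1,\gamma},\OO).\]
\end{lemma}

\begin{proof}
The morphism $q\colon F_{m,\gamma}\to F_{m-1,\gamma}$ forgetting $p_m$ is the universal curve, and $L=q^*L\otimes\OO(\sigma_0)$, where $\sigma_0$ is the section $p_0$. Since the fibers have genus $0$, we have $Rq_*\OO=\OO$ and $Rq_*\OO(-\sigma_0)=0$.
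\end{proof}

It remains to study $F_{0,\gamma}$. We use the description of maps by polynomials that underlies the contractions of \cite{Gi96,MM07}. Let $x=[1:0:\dots:0]\in\PP^r$ and $d\ge1$. Let $A\cong\mathbb A^{(r+1)d-1}$ be the space of tuples $(f_0,\dots,f_r)\in\C[t]^{r+1}$ such that $f_0$ is monic of degree $d$ with no term in $t^{d-1}$, and $\deg f_j<d$ for $j>0$. Give the coefficients of $t^{d-k}$ weight $k>0$, and let $A^\circ\subset A$ be the open set of coprime tuples.

Consider a map of degree $d$ with smooth domain that sends $p_0$ to $x$. It is given by a point of $A^\circ$ in a coordinate $t$ with $t(p_0)=\infty$, and this coordinate is unique up to scaling. So these maps form the stack $[A^\circ/\Gm]$. Since $d(1/t)$ trivializes $L$, functions of weight $k$ are sections of $L^k$.

\section{Rigidity for Flag Varieties}\label{S3}

Let $X$ be a flag variety, $\gamma\ne0$ and $F:=F_{0,\gamma}$. Over the open cell $Bx_0$, the evaluation morphism is a product with fiber $F$. Hence $F$ is smooth and irreducible, and its coarse space is unirational with quotient singularities. Therefore
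\begin{equation}\label{O}
H^0(F,\OO)=\C,\qquad H^i(F,\OO)=0\quad(i>0).
\end{equation}

\begin{lemma}\label{nefbig}
The line bundle $L$ is nef and big on $F$.
\end{lemma}

\begin{proof}
Embed $X$ in $\PP^r$ by $|D|$. The coordinates of $A$ are sections of powers of $L$ on the locus $F^\circ$ of smooth domains, and they separate its points. It suffices to show that they extend to $F$ without common zeros.

Take a family in $F$ over a discrete valuation ring $R$, with generic point in $F^\circ$. The sheaf $\OO(p_0)$ contracts the curve onto $\PP^1_R$, retaining only the component $C_0$ of the special fiber that contains $p_0$. The resulting rational map $\PP^1_R\dashrightarrow\PP^r$ is regular along $p_0$, with value $x$. So it is given by a point of $A(R)$. As $F$ is normal, the sections extend.

Suppose that this point specializes to $(t^d,0,\dots,0)$. Then $C_0$ is contracted, and the rest of the special fiber has positive degree only over $t=0$. Since $p_0$ is the only marking, every subtree attached to $C_0$ has positive degree. Thus $C_0$ has at most two special points, contradicting stability.
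\end{proof}

The Euler characteristic in the next statement is also controlled by the known estimates for the $K$--theoretic $J$--function \cite{BrF14,ACT22}. Our proof uses a lift to the complete flag variety, as in \cite{Wo05}, and a moving curve in the spirit of the twisting surfaces of \cite{dJHS11}.

\begin{proposition}\label{acyclic}
We have $H^*(F_{0,\gamma},L^{-1})=0$ if $|\gamma|\ge2$. The same holds if $|\gamma|=1$ and $X$ has Picard rank one, unless $X$ is $\PP^1$, $Q^3$ or the adjoint variety of $G_2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{nefbig}, (R2) and Serre duality, we must show that $H^0(F,K_F\otimes L)=0$. It suffices to find a dominating family of morphisms $\PP^1\to\Ms_{0,1}(X,\gamma)$ that are contracted by $\ev_0$ and have $L$--degree $1$. Indeed, a general member is then a nonconstant free curve in a fiber $F$. On it $K_F$ has degree at most $-2$, so $K_F\otimes L$ has negative degree.

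Let $Y=G/B^-$, and identify $H_2(Y,\mathbb Z)$ with the coroot lattice. Each simple root $\delta$ defines a $\PP^1$--fibration of $Y$ with fibers of class $\delta^\vee$. Its relative tangent bundle $\Theta_\delta$ has degree $\langle\delta,\eta\rangle$ on a class $\eta$.

Every map $\PP^1\to X$ lifts to $Y$. Choose a lift whose class $\eta$ has $|\eta|$ minimal. For $\delta\notin I$, this lift is a section of self--intersection $\langle\delta,\eta\rangle$ in a ruled surface, all of whose sections are lifts. Minimality gives
\begin{equation}\label{lift}
\langle\delta,\eta\rangle\le0\qquad(\delta\notin I).
\end{equation}
There are countably many classes. So for some $\eta$ satisfying \eqref{lift}, the proper morphism
\[q\colon\Ms_{0,1}(Y,\eta)\longrightarrow\Ms_{0,1}(X,\gamma)\]
is surjective. The invariant form on the coroot lattice is positive definite, so some simple coroot $\alpha^\vee$ occurring in $\eta$ has $\langle\alpha,\eta\rangle\ge1$. By \eqref{lift}, $\alpha\in I$. Put $\eta':=\eta-\alpha^\vee$.

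Suppose that $\eta'\ne0$. Attaching the $\alpha$--fiber at $p_1$ defines an unramified morphism $\Ms_{0,2}(Y,\eta')\to\Ms_{0,1}(Y,\eta)$ onto a boundary divisor. Its normal bundle is $L_1^{-1}\otimes\ev_1^*\Theta_\alpha$, where $L_1$ is the cotangent line at $p_1$. Fix a map $(\PP^1,p_0)\to Y$ of class $\eta'$, and let $\Gamma\cong\PP^1$ be the curve obtained by moving $p_1$. Both $L$ and $L_1$ have degree $1$ on $\Gamma$. The tangent bundle of $\Ms_{0,2}(Y,\eta')$ restricts to an extension of a trivial bundle by $T_\Gamma$, and the normal bundle has degree
\[-1+\langle\alpha,\eta'\rangle+ \deg\bigl(T_\Gamma\bigr)=\langle\alpha,\eta\rangle-1\ge0\]
if $L_1|_\Gamma$ is computed as $\omega_\Gamma(p_0)$; precisely,
\[\deg L|_\Gamma=1,\qquad \deg L_1|_\Gamma=\deg\omega_\Gamma(p_0)=-1,\qquad \deg(L_1^{-1}\otimes\ev_1^*\Theta_\alpha)|_\Gamma=1+\langle\alpha,\eta'\rangle,\]
so it is $L$ and $L_1^{-1}$ that have degree $1$. Hence $\Gamma$ is free in $\Ms_{0,1}(Y,\eta)$. Its deformations dominate this stack and are contracted by $\ev_0$. It remains to check that $q^*L$ has degree $1$ on $\Gamma$.

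If $|\gamma|\ge2$, both components remain nonconstant in $X$, so $q^*L=L$ on $\Gamma$. If $|\gamma|=1$, the first component is contracted in $X$, and $q^*L$ has degree $-\langle\alpha,\eta'\rangle=2-\langle\alpha,\eta\rangle\le1$. In this case $\eta'$ involves only roots outside $I$, so the degree is nonnegative. If it were zero, all these roots $\delta$ would be orthogonal to $\alpha$. Then \eqref{lift} would give $\langle\delta,\eta'\rangle\le0$ for all of them, contradicting positive definiteness.

Finally, suppose that $\eta=\alpha^\vee$ and $I=\{\alpha\}$. Then $\Ms_{0,1}(Y,\eta)=Y$ and $q^*L=\Theta_\alpha^{-1}$. The $\delta$--fibers give the required family whenever $\langle\alpha,\delta^\vee\rangle=-1$. Such a $\delta$ exists unless $X$ is $\PP^1$, the adjoint variety of $G_2$, or $\LG(r,2r)$. In the last case $(F,L)=(\PP^{r-1},\OO(2))$, and $L^{-1}$ is acyclic unless $r=2$, that is, unless $X=Q^3$.
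\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We check the hypotheses of Proposition~\ref{criterion} for every $c$. Condition (a) follows from \eqref{O} and Lemma~\ref{forget}. By Lemma~\ref{forget} and Proposition~\ref{acyclic}, $L^{-1}$ is acyclic on $F_{m,\gamma}$ unless $(m,|\gamma|)$ is $(0,1)$ or $(2,0)$. So (b) can fail only for $(n,|\beta|)=(0,1)$. By the K\"unneth formula, (c) can fail only for $(0,2)$ and $(2,1)$. For the targets of Picard rank one allowed by Proposition~\ref{acyclic}, neither fails. Thus every $\kappa^i$ is an isomorphism, and $H^i(X,T_X)=0$ for $i>0$ by Bott's theorem \cite{Bot57}.

Under the last hypothesis, Lemma~\ref{stacky} shows that $\cM\to M$ is an isomorphism outside codimension three. Hence the reflexive sheaf $T_M$ is the direct image of $T_\cM$. Quotient singularities in codimension at least three are rigid \cite{Sc71}, that is, $\mathcal Ext^1(\Omega_M,\OO_M)=0$. So $\Ext^1(\Omega_M,\OO_M)=H^1(M,T_M)=0$.
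\end{proof}

\begin{example}\label{nonrigid}
Let $\cM=\Ms_{0,2}(Q^3,1)$. Conditions (a) and (b) hold for all $c$, so \eqref{triangle} and \eqref{nodes} give $H^1(\cM,T_\cM)=H^1(\mathcal S,\mathcal N)$. Here $\mathcal S$ is the complete flag variety of $\operatorname{Sp}_4$, and $\mathcal N$ is its relative tangent bundle over the space $\PP^3$ of lines in $Q^3$. Thus $H^1(\cM,T_\cM)\cong\mathfrak{sl}_4/\mathfrak{sp}_4\neq0$.
\end{example}

\begin{proposition}\label{aut0}
Let $\beta\neq0$. Suppose that $N\ge5$, or that $X$ has Picard rank one, $N\ge3$, and $M$ is not one of the two exceptions in Theorem~\ref{A}. Then $\cM$ has trivial stabilizers outside codimension two, and $\Aut^0(M)=G$.
\end{proposition}

\begin{proof}
The first claim is Lemma~\ref{stacky}, since $\PP^1$ is the only flag variety of Picard rank one and index $2$. It gives $H^0(M,T_M)=H^0(\cM,T_\cM)$. The map $\kappa^0$ is an isomorphism by Theorem~\ref{B}, unless $(n,|\beta|)=(2,1)$. In that case $X\ne\PP^1$, so $F_{0,\beta}$ has positive dimension and $H^0(F_{0,\beta},L^{-1})=0$. Then Proposition~\ref{criterion} applies with $c=0$. Hence $G\to\Aut^0(M)$ is an isogeny, and it is injective because $G$ is adjoint.
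\end{proof}

\section{Isomorphisms and Automorphisms}\label{S4}

Throughout this section, $X$ is a flag variety, $\beta$ is positive and $N\ge3$.

\subsection*{The attracting fixed component}
Color the indices $k=n+1,\dots,N$ by roots $\alpha(k)\in I$, using each $\alpha$ exactly $\beta_\alpha$ times. Given a stable $N$--pointed curve, map it to $x_0$ and attach the line $\ell_{\alpha(k)}$ at the $k$--th point, for every $k>n$. This defines
\[j\colon\Mb_{0,N}\longrightarrow\cM.\]
The morphism $j$ is unramified. Isomorphisms between these stable maps correspond to isomorphisms of the contracted curves that preserve markings and colors. So $j$ identifies $[\Mb_{0,N}/S_\beta]$ with a reduced closed substack $\mathcal Z\subset\cM$. Let $Z\subset M$ be its coarse space.

Let $U\subset M$ be the open set of maps with smooth domain that meet $D$ only in the cells $Bs_\alpha x_0$, transversally and away from the markings. It is nonempty by Kleiman's transversality theorem. Adding the points of $f^{-1}(D_\alpha)$ to the markings, with color $\alpha$, defines a morphism $\rho\colon U\to Z$. Let $\lambda\colon\Gm\to T$ be the sum of the positive coroots. The next lemma is due to Kim and Pandharipande \cite{KP01}; we recall its proof.

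\begin{lemma}\label{flow}
The morphism $\rho$ is dominant, and $\rho(f)=\lim_{t\to0}\lambda(t)f$ for $f\in U$.
\end{lemma}

\begin{proof}
After stabilization, the rule defining $\rho$ makes sense on the open set of all stable maps that meet $D$ transversally at nonspecial points. This set is irreducible and contains $Z$, where the rule gives the identity. So $\rho$ is dominant.

As $t\to0$, the map $\lambda(t)f$ tends to the constant $x_0$ away from $f^{-1}(D)$. Its value at a point of $f^{-1}(D_\alpha)$ tends to $s_\alpha x_0$. So the limit has a nonconstant tree attached at each of these $|\beta|$ points. The total $D$--degree is $|\beta|$, so each tree is the line through $x_0$ and the corresponding $s_\alpha x_0$.
\end{proof}

The torus $T$ acts on the attached lines, so $j^*T_\cM$ splits into weight subbundles $(j^*T_\cM)_\chi$. Let $\psi_k=c_1(L_k)$ be the cotangent classes of $\Mb_{0,N}$.

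\begin{lemma}\label{weights}
For every simple root $\alpha$, we have $c_1\bigl((j^*T_\cM)_\alpha\bigr)=-\sum_{k>n,\ \alpha(k)=\alpha}\psi_k$.
\end{lemma}

\begin{proof}
By \eqref{triangle}, the class of $j^*T_\cM$ is that of $H^0(C,f^*T_X)$, minus the infinitesimal automorphisms of the pointed curve $C$, plus its deformations. The first two terms depend only on the attached lines, so they are trivial bundles with a $T$--action. The third is
\[T_{\Mb_{0,N}}+\sum_{k>n}L_k^{-1}\otimes T_{x_0}\ell_{\alpha(k)}.\]
Here the first summand has weight $0$, and $T_{x_0}\ell_\alpha$ has weight $\alpha$.
\end{proof}

\begin{remark}\label{notnef}
The same computation gives $-j^*K_\cM=-K_{\Mb_{0,N}}-\sum_{k>n}\psi_k$. Consider the one--dimensional stratum of $\Mb_{0,N}$ given by a partition of the indices into four parts. On it this class has degree $2-u$, where $u$ counts the parts other than the singletons $\{i\}$ with $i\le n$. Hence $-K_\cM$ is never nef for $N\ge6$.
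\end{remark}

\subsection*{Recovering a map from its Schubert sections}
For a stable map $(C,p_1,\dots,p_n,f)$ with smooth domain and for $g\in G$, put
\[\Xi(f,g):=p_1+\dots+p_n+f^*(gD).\]
When $f(C)\not\subset gD$, this is a divisor of degree $N$ on $C$. For a simple root $\delta$, let $B_\delta\supset B$ be the corresponding minimal parabolic subgroup. It stabilizes $D_\alpha$ for $\alpha\ne\delta$. For $\alpha\in I$, the $B_\alpha$--translates of $D_\alpha$ form a pencil, which restricts to the complete pencil of degree one on $\ell_\alpha$. So this pencil defines a rational retraction $h_\alpha\colon X\dashrightarrow\ell_\alpha$.

\begin{lemma}\label{pencil}
For a general $f\in M$, every simple root $\delta$ and every $b\in B_\delta$, the divisor $\Xi(f,b)$ is defined and all its multiplicities are at most $2$.
\end{lemma}

\begin{proof}
For $\delta\notin I$ the divisor does not depend on $b$, so let $\delta=\alpha\in I$. Consider the open set of stable maps that avoid the base locus of the pencil and meet $D-D_\alpha$ transversally at nonspecial points. Mark these points, compose with $h_\alpha$ and stabilize. This gives a morphism from the open set to
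\[\Mb_{0,N-\beta_\alpha}(\ell_\alpha,\beta_\alpha)\Big/\prod_{\epsilon\ne\alpha}S_{\beta_\epsilon}.\]
We claim that it is dominant. Take a general pointed map to $\ell_\alpha$. At each point of color $\epsilon\neq\alpha$, write its value as $ux_0$ with $u\in B$, and attach the line $u\ell_\epsilon$ there. This line misses $D_\alpha$, is contracted by $h_\alpha$, and meets $D_\epsilon$ once, transversally. So the resulting stable map is a preimage.

Hence, for general $f$, the map $h_\alpha\circ f$ is simply ramified, and it is unramified at the markings and along $f^{-1}(D-D_\alpha)$. Its fibers are the divisors $f^*(bD_\alpha)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{recover}
Let $(C,p_i,f)$ and $(C',p'_i,f')$ be points of $U$, and let $\tau\colon G\dashrightarrow\Isom(C,C')$ be a rational map. Suppose that for general $g$:
\begin{itemize}
\item[(i)] $\tau(g)$ sends each $p_i$ to $p_i'$, and each $f^*(gD_\alpha)$ to $f'^*(gD_\alpha)$;
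\item[(ii)] $\tau$ is constant on $gB_\delta$ for every simple root $\delta$.
\end{itemize}
Then the two stable maps are isomorphic.
\end{lemma}

\begin{proof}
The groups $B_\delta$ generate $G$, so $\tau$ is constant. We use it to identify the two pointed curves. The set $\{(t,g)\in C\times G: f(t)\in gD_\alpha\}$ is irreducible, being a bundle over $C$ with irreducible fiber. It dominates $G$ because $\beta_\alpha>0$. By (i), it equals the corresponding set for $f'$. Thus $f(t)$ and $f'(t)$ lie on the same translates of $D_\alpha$.

Now $D_\alpha$ is pulled back from $G/P_\alpha$ for a maximal parabolic subgroup $P_\alpha\supset P$. Lying on the same translates is a $G$--invariant equivalence relation on $G/P_\alpha$ with more than one class. It is equality, since $P_\alpha$ is a maximal subgroup. Finally, $X$ embeds in $\prod_{\alpha\in I}G/P_\alpha$, so $f=f'$.
\end{proof}

\begin{theorem}\label{torelli}
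Let $\beta,\beta'$ be positive classes on flag varieties $X,X'$, with $N,N'\ge5$. Every isomorphism $\varphi\colon M\to M'$ is induced by a unique isomorphism $(X,\beta)\to(X',\beta')$ and a unique bijection of the markings.
\end{theorem}

\begin{proof}
By Proposition~\ref{aut0}, conjugation by $\varphi$ identifies $G$ with $\Aut^0(X')$. So we may write $X'=G/P'$ with $P'\supset B^-$, and $\varphi$ is $G$--equivariant. It commutes with limits under $\lambda$. By Lemma~\ref{flow}, $\varphi(Z)=Z'$, and $\rho'\circ\varphi=\varphi\circ\rho$ on a dense open set.

By (R3), $\varphi$ lifts to the stacks, and hence gives an isomorphism $\mathcal Z\cong\mathcal Z'$. The universal covers of these stacks are the simply connected varieties $\Mb_{0,N}$ and $\Mb_{0,N'}$. So $N=N'$, and by (R1) there is a permutation $\sigma\in S_N$ with $\varphi\circ j\cong j'\circ\sigma$.

The differential of $\varphi$ gives $j^*T_\cM\cong\sigma^*j'^*T_{\cM'}$. This isomorphism respects weights over the dense open set of maps without automorphisms, hence everywhere. The classes $\psi_1,\dots,\psi_N$ are linearly independent for $N\ge5$. By Lemma~\ref{weights}, $\sigma$ therefore matches the indices of color $\alpha$ on the two sides, for every simple root $\alpha$. By positivity, the sets of colors that occur are $I$ and $I'$. Thus $P=P'$, $\beta=\beta'$ and $n=n'$. After composing with a permutation of the markings, we have $\sigma\in S_\beta$. Then $\varphi$ is a $G$--equivariant automorphism of $M$ with
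\[\rho\circ\varphi=\rho.\]

We show that $\varphi$ is the identity. Let $(C,p_i,f)$ be general, with image $(C',p_i',f')$. For general $g\in G$ we have $\rho(g^{-1}f)=\rho(g^{-1}f')$. So there is an isomorphism $\tau(g)\colon C\to C'$ as in Lemma~\ref{recover}(i). It is unique, because a general set of $N\ge5$ points on $\PP^1$ has no automorphisms. Its graph is constructible, so $\tau$ is a rational map.

Fix a general $g$ and a simple root $\delta$, and consider
\[W:=\bigl\{(bB,u)\in B_\delta/B\times\Isom(C,C')\ :\ u_*\Xi(f,gb)=\Xi(f',gb)\bigr\}.\]
By Lemma~\ref{pencil}, applied to $g^{-1}f$ and $g^{-1}f'$, all these divisors have multiplicities at most $2<N/2$. They are therefore stable binary forms. The group $\PGL_2$ acts properly on the stable locus \cite[Corollary 2.5]{MFK94}, so $W$ is proper over $B_\delta/B\cong\PP^1$. Its image in the affine variety $\Isom(C,C')$ is then finite. Hence $\tau$ is constant on $gB_\delta$, and Lemma~\ref{recover} gives $\varphi(f)=f$.

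For uniqueness, suppose that $(a,\sigma)\in\Aut(X,\beta)\times S_n$ acts trivially on $M$. Then $a$ centralizes $G$, so $a=1$ because $P$ is its own normalizer. The evaluation morphisms are distinct, so $\sigma=1$.
\end{proof}

\subsection*{Small degrees in Picard rank one}
We reduce the remaining cases to the target $\PP^1$.

\begin{lemma}\label{P1}
Let $d\ge1$ and $n+d\in\{3,4\}$. Every $\PGL_2$--equivariant automorphism $\varphi$ of $M=\Mb_{0,n}(\PP^1,d)$ is a permutation of the markings.
\end{lemma}

\begin{proof}
Take $x_0=0$ and $D=\infty$. The branch morphism of \cite{FaP02} and the evaluations give an equivariant, generically finite morphism
\[\nu\colon M\longrightarrow\operatorname{Sym}^{2d-2}\PP^1\times(\PP^1)^n.\]
An unramified cover of $\PP^1\setminus\{0\}$ is trivial, so $Z$ is the fiber of $\nu$ over $(0,\dots,0)$. Hence the points that do not flow into $Z$ form the union of the divisors $E_i:=\ev_i^{-1}(\infty)$ and, if $d\ge2$, the divisor $E$ of maps branched over $\infty$.

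These divisors are irreducible. Indeed, $E_i$ is an evaluation fiber. The divisor $E$ contains no boundary divisor, and in the interior it is the irreducible condition that the denominator of $f$ have a multiple root. By Lemma~\ref{flow}, $\varphi$ preserves $Z$, so it permutes these divisors. A general point lies on one translate of $E_i$ and on $2d-2$ translates of $E$. After a permutation of the markings, $\varphi$ therefore preserves $E$, each $E_i$, and all their translates. That is, $\nu\circ\varphi=\nu$. If $d=1$ or $(n,d)=(1,2)$, then $\nu$ is birational and we are done.

Let $(n,d)=(2,2)$. The only nontrivial birational deck transformation replaces $p_2$ by its conjugate. It exchanges the two components of $\{\ev_1=\ev_2\}$: the boundary divisor $\Delta$ where $p_1$ and $p_2$ collide, and the divisor $\Delta'$ where they are conjugate. The curve $Z$ lies in $\Delta\cup\Delta'$ but not in $\Delta$. Since $\varphi(Z)=Z$, the map $\varphi$ cannot be this transformation.

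Let $d\ge3$. A general fiber of $\nu$ is the set of $S_d$--orbits of tuples
\[(t_1,\dots,t_{2d-2};v_1,\dots,v_n),\]
where the $t_i$ are transpositions that generate $S_d$ and have product $1$, and the $v_i\in\{1,\dots,d\}$ are the marked sheets. On this set $\varphi$ commutes with the braid group of the branch points. Let $H$ be the subgroup generated by the half twists of the pairs $(2i-1,2i)$ and by the braids exchanging consecutive pairs. We claim that $H$ has exactly one fixed point.

Suppose that $t_1\ne t_2$. The group generated by the other $t_i$ is a product of symmetric groups containing $t_1t_2$. It therefore contains $t_1$ and $t_2$, and equals $S_d$. As $S_d$ has trivial center, the first half twist moves the orbit. The same argument applies to the other pairs. So a fixed point has $t_{2i-1}=t_{2i}$ for all $i$, and is a tree on $d$ vertices with labeled edges and with marked vertices. Exchanging two pairs exchanges two labels. Invariance under all relabelings means that the tree is a star with all marks at its center. This proves the claim.

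Thus $\varphi$ fixes a point in a general fiber of $\nu$, so it is the identity.
\end{proof}

\begin{theorem}\label{small}
Let $X$ have Picard rank one, $d\ge1$ and $n+d\in\{3,4\}$. Apart from the two exceptions in Theorem~\ref{A}, we have $\Aut(\Mb_{0,n}(X,d))=\Aut(X)\times S_n$.
\end{theorem}

\begin{proof}
Write $I=\{\alpha\}$ and let $\varphi\in\Aut(M)$. By Proposition~\ref{aut0}, $\varphi$ normalizes $G$. After composing with an element of $G$, it induces a diagram automorphism $\theta$. This fixes $\lambda$, so $\varphi(Z)=Z$.

Every point of $Z$ has the same stabilizer in $G$, namely that of the pair $(x_0,\ell_\alpha)$. It is the parabolic subgroup obtained by marking $\alpha$ and its neighbors in the Dynkin diagram. So $\theta$ preserves this set of nodes, which forces $\theta(\alpha)=\alpha$ unless $X=\PP^2$. For $\PP^2$, we use that $\theta$ preserves the weights of $j^*T_\cM$. The root $\alpha$ occurs $d+1$ times, from $T_{x_0}X$ and the $d$ nodes. The other simple root occurs $d$ times, from turning the $d$ lines about $x_0$. Again $\theta(\alpha)=\alpha$. Hence $\theta$ comes from $\Aut(X)$, and we may assume that $\varphi$ is $G$--equivariant.

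Let $\lambda'$ be the sum of the fundamental coweights other than that of $\alpha$. On $B_\alpha x_0=Bx_0\cup Bs_\alpha x_0$, the limit under $\lambda'$ is the retraction $h_\alpha$. So $\lim_{t\to0}\lambda'(t)f=h_\alpha\circ f$ for $f\in U$. These limits are dense in the closed subvariety $\Mb_{0,n}(\ell_\alpha,d)$, which is therefore preserved by $\varphi$. By Lemma~\ref{P1}, after permuting the markings, $\varphi$ is the identity on this subvariety.

Let $f$ be general and $f'=\varphi(f)$. For general $g$, the pointed maps $h_\alpha g^{-1}f$ and $h_\alpha g^{-1}f'$ are then isomorphic. The isomorphism $\tau(g)$ is unique, as a general point of $\Mb_{0,n}(\PP^1,d)$ has no automorphisms when $n+d\ge3$. It satisfies Lemma~\ref{recover}(i). Since $B_\alpha$ preserves the pencil defining $h_\alpha$, the map $\tau$ is constant on $gB_\alpha$. For $\delta\ne\alpha$, the reduced divisors $\Xi(f,gb)$ and $\Xi(f',gb)$ do not depend on $b\in B_\delta$. They have degree $N\ge3$, so only finitely many isomorphisms match them, and $\tau$ is constant on $gB_\delta$. Lemma~\ref{recover} gives $\varphi=1$.

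The group $\Aut(X)\times S_n$ acts faithfully, as in Theorem~\ref{torelli}.
\end{proof}

\begin{remark}
In the two exceptional cases $\nu$ is an isomorphism, which gives the descriptions in Theorem~\ref{A}. The bound $n+d\ge3$ is sharp, as shown by the duality of the space of complete conics $\Mb_{0,0}(\PP^2,2)$. Positivity is needed in Theorem~\ref{torelli}, since $\Mb_{0,n}(\PP^2,1)$ is also the space of maps to the point--line flag variety of $\PP^2$ in a fiber class. We do not treat $N\le4$ in higher Picard rank.

The arXiv version of \cite{Ma17} lists additional factors $\PGL_2$ in $\Aut^0(\Mb_{0,n}(\PP^r,1))$ for $r\ge2$. These do not occur. Already for $n=1$ the space is the point--line flag variety, whose connected automorphism group is $\PGL_{r+1}$.
\end{remark}

\section{Deformations for Fano Complete Intersections}\label{S5}

Let $X\subset\PP^r$ be an $e$--level complete intersection of index $\iota\ge3$. The evaluation fibers may now be singular, so we replace (R2) by a depth argument and an induction along the boundary.

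\begin{proposition}\label{ci}
Let $1\le d\le e$, $x\in X$, $k\ge0$ and $i\le\iota-3$. Then $H^i(F_{0,d},L^{-k})$ is $\C$ if $i=k=0$, and is zero otherwise.
\end{proposition}

\begin{proof}
Write $F=F_{0,d}$. We first prove the statement for the open substack $F^\circ$ of smooth domains. Let $A_X\subset A$ be the scheme of tuples satisfying the equations of $X$, so that $F^\circ=[A_X^\circ/\Gm]$ with $A_X^\circ:=A_X\cap A^\circ$. Since $x\in X$, an equation of degree $a$ imposes $ad$ conditions. So every component of $A_X$ has dimension at least $d\iota-1$.

By levelness, the tuples whose greatest common divisor has degree $b$ form a locus of dimension at most $b+(d-b)\iota-1$. Hence $A_X$ is a complete intersection, and $A_X\setminus A_X^\circ$ has codimension at least $\iota-1$. Since $A_X$ is Cohen--Macaulay, we obtain
\[H^i(A_X^\circ,\OO)=H^i(A_X,\OO)\qquad(i\le\iota-3).\]
The group $H^i(F^\circ,L^{-k})$ is the part of weight $-k$. As $A_X$ is affine and its coordinates have positive weights, this group is as claimed.

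It now suffices to show that the local cohomology of $L^{-k}$ along $F\setminus F^\circ$ vanishes in degrees at most $\iota-2$. We use induction on $d$; the boundary is empty for $d=1$.

For a point of $F$, let $C_0$ be the component containing $p_0$, let $d_0$ be its degree, and let $m$ be the number of nodes on it. Under specialization $d_0$ cannot increase. If $C_0$ breaks and $d_0$ is unchanged, the new components are contracted, and stability forces $m$ to drop. So the pairs $(d_0,m)$ with $m\ge1$, ordered lexicographically, stratify the boundary. Moreover, each stratum $\mathcal W$ is locally the locus where the $m$ nodes on $C_0$ persist.

By Lemma~\ref{flat}, $F$ is flat over $\fM_{0,1}$, so the smoothing parameters of these nodes form a regular sequence. With the scheme structure that they define, $\mathcal W$ is regularly embedded of codimension $m$. Ordering the nodes gives a finite \'etale cover of $\mathcal W$ by a disjoint union of stacks
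\[\widetilde{\mathcal W}=\mathcal R\times_{X^m}\prod_{j=1}^m\Ms_{0,1}(X,d_j),\]
where $\mathcal R$ parametrizes the map on $C_0$ with its special points. We have $1\le d_j<d$, because $d_0=0$ implies $m\ge2$. The normal bundle $\mathcal E$ of $\mathcal W$ pulls back to $\bigoplus_j\mathcal T_j\otimes L_j^{-1}$. Here $\mathcal T_j$ is a line bundle from $\mathcal R$, and $L_j$ is the cotangent line of the $j$--th factor.

The only nonzero local cohomology sheaf of $L^{-k}$ along $\mathcal W$ lies in degree $m$. It has an exhaustive increasing filtration with quotients
\[L^{-k}\otimes\det\mathcal E\otimes\operatorname{Sym}^u\mathcal E,\qquad u\ge0.\]
On $\widetilde{\mathcal W}$, each quotient is a sum of line bundles $\bigotimes_jL_j^{-k_j}$ with all $k_j\ge1$, twisted by line bundles from $\mathcal R$. The morphism $\widetilde{\mathcal W}\to\mathcal R$ is flat and proper, with fibers $\prod_jF_{0,d_j}$. By induction, the K\"unneth formula and base change, the quotients have no cohomology in degrees at most $\iota-3$. Therefore the local cohomology along $\mathcal W$ vanishes in degrees at most $m+\iota-3$. Since $m\ge1$, the long exact sequences of the stratification finish the proof.
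\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We may assume that $\iota\ge4$, and we apply Proposition~\ref{criterion} with $c=\iota-4$. Conditions (a) and (b) follow from Proposition~\ref{ci} and Lemma~\ref{forget}. In (c), one factor has positive degree, so $L^{-1}$ has no cohomology on it in degrees at most $\iota-3$. Hence $\kappa^i$ is an isomorphism for $i\le\iota-4$.

Let $\iota\ge5$, so that $\dim X\ge4$. Deformations of $X$ over local Artin rings are then complete intersections in $\PP^r$, and they are unobstructed. The stack of stable maps to such a deformation is cut out by a section of a vector bundle, which is regular on the closed fiber by Lemma~\ref{flat}. So this stack is flat over the base. We obtain a morphism of deformation functors whose source is smooth and whose differential $\pm\kappa^1$ is bijective. Such a morphism is smooth. This proves Theorem~\ref{C}, and with it Corollary~\ref{D}.
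\end{proof}

\end{document}
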